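# Network Satisfaction beyond Four Atoms: Undecidability of Full Universality and a Non-Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky, Jahn, Knäuer, Konečný, and Winkler classified the network satisfaction problem for relation algebras with at most four atoms. They asked whether it is decidable if a finite relation algebra has a fully universal representation. We show that it is not, even for integral algebras that are known to be representable. We also show that network satisfaction has no complexity dichotomy on networks labelled by atoms and $1$: every problem in NP is polynomial-time Turing equivalent to a problem of this form. Both results come from one construction. It turns a language in NP into a finite relation algebra whose satisfiable networks can be described exactly.

## 1. Introduction

A finite relation algebra is a composition table for finitely many binary relations, called its atoms. A constraint network prescribes, for each pair of variables, which atoms may hold between them. If every pair is labelled by a single atom, the obvious test for satisfiability is to compare each triangle with the table. A representation of the algebra is *fully universal* if it satisfies every network that passes this test.

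**Example 1.1** (see [BJK+25]). Let $a$ be adjacency in the $5$-cycle, and let $b$ be non-adjacency of distinct vertices. Together with equality, these are the atoms of the algebra $5_7$. Label the sides of a square by $a$ and its diagonals by $b$. Every triangle of this network is allowed. The network is nevertheless unsatisfiable, because the $5$-cycle is the only square representation of $5_7$.

Here the triangle test fails on four variables. We show that in general its failures can encode any language in NP.

### 1.1. Network Satisfaction Problems and CSP Complexity

The *network satisfaction problem* $\mathrm{NSP}(\mathbf A)$ asks whether a given network is satisfiable in some representation of $\mathbf A$. Hirsch [Hir96] proposed to classify its complexity for all finite $\mathbf A$. It is in P or NP-complete if $\mathbf A$ has at most three atoms [CH04] or four atoms [BJK+25].

For larger algebras, $\mathrm{NSP}(\mathbf A)$ can be undecidable [Hir99], and representability of $\mathbf A$ is undecidable [HH01]. Bodirsky and Knäuer [BK23] combined these facts to show that tractability of $\mathrm{NSP}(\mathbf A)$ is undecidable. The tractable algebras in their reduction are those without any representation.

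Attention has therefore turned to algebras with good representations. A fully universal representation puts $\mathrm{NSP}(\mathbf A)$ in NP, and so does a finitely bounded universal one [BJK+25]. The stronger property of having a normal representation is decidable [Bod18]. The first open question of [BJK+25] asks whether the existence of a fully universal representation is decidable too.

The last open problem of [BJK+25] concerns networks whose labels are atoms or $1$, so that each pair is either fully specified or unconstrained. We call these networks *basic*, and write $\mathrm{BNSP}(\mathbf A)$ for the restriction of $\mathrm{NSP}(\mathbf A)$ to them.

### 1.2. Contributions

Our first result answers the decidability question.

**Theorem 1.2.** *From a Turing machine $M$ one can compute a finite, integral, representable relation algebra $\mathbf A$ with the following properties.*

1. *If $M$ does not halt on the empty input, then $\mathbf A$ has a finitely bounded, fully universal, square representation. Moreover, $\mathrm{NSP}(\mathbf A)$ is in NP and $\mathrm{BNSP}(\mathbf A)$ is in P.*
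2. *If $M$ halts, then $\mathbf A$ has neither a fully universal nor a finitely bounded universal representation. Moreover, $\mathrm{NSP}(\mathbf A)$ is coNP-hard and $\mathrm{BNSP}(\mathbf A)$ is coNP-complete.*

*In particular, it is undecidable whether a finite relation algebra has a fully universal representation.*

It follows that, even for representable algebras, membership of $\mathrm{NSP}(\mathbf A)$ in NP is undecidable unless $\mathrm{NP}=\mathrm{coNP}$. Our second result rules out a dichotomy for basic networks.

**Theorem 1.3.** *Every problem in NP is polynomial-time Turing equivalent to $\mathrm{BNSP}(\mathbf A)$ for some finite, integral, representable $\mathbf A$. If $\mathrm P\neq\mathrm{NP}$, there are infinitely many pairwise inequivalent problems $\mathrm{BNSP}(\mathbf A)$ that are in coNP, are not in P, and are neither NP-hard nor coNP-hard. Both statements remain true if the inputs are restricted to consistent atomic networks.*

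Both theorems follow from the next one.

**Theorem 1.4.** *Let $L\subseteq\{0,1\}^*$ be given by a nondeterministic Turing machine with a polynomial time bound. One can compute a finite integral relation algebra $\mathbf A_L$ with a universal square representation $\mathfrak B$ such that the following hold.*

1. *If $L$ is empty, then $\mathfrak B$ is fully universal. Otherwise $\mathbf A_L$ has no fully universal representation.*
2. *If $L$ is finite, then $\mathfrak B$ is finitely bounded. Otherwise $\mathbf A_L$ has no finitely bounded universal representation.*
3. *From a word $w$ one can compute in polynomial time a consistent atomic network that is satisfiable if and only if $w\notin L$.*
4. *Given a basic network, one can in polynomial time either find that it is unsatisfiable, or compute a list of words such that it is satisfiable if and only if no word on the list is in $L$.*

The difficulty is that a representation must supply a witness for every allowed triangle over every pair. These witnesses must not start computations that we cannot control.

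We use the fact that a witness has only two prescribed edges. A point takes part in a computation only if it has three: one to a *register*, one to a *layout*, and one to a neighbouring point. Hence witnesses never enlarge a grid on which a computation runs. They can add registers, and successive registers try all certificates on a grid that is already present.

Forcing labels through common neighbours, and using such labels to encode a grid, goes back to Hirsch and Hodkinson [Hir99, HH01]. Using local rules to certify that a complete input is present is familiar from the simulations of NP by Feder and Vardi [FV98].

### 1.3. Significance for Constraint Satisfaction

Constraint satisfaction problems over arbitrary infinite templates have no dichotomy [BG08]. There are also coNP-intermediate problems with $\omega$-categorical templates [BG08], and undecidable ones with stable $\omega$-categorical templates [BBHS26]. Those constructions choose an infinite family of forbidden structures. In our setting, a finite composition table has to enforce all obstructions, and every auxiliary atom may occur in the input.

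Theorem 1.3 concerns basic networks. We do not obtain an intermediate problem for networks with arbitrary labels. We also do not classify the complexity for algebras that have a fully universal representation; Theorem 1.2 shows that this class cannot be recognised effectively.

## 2. Preliminaries

We write $[m]=\{1,\dots,m\}$. Our terminology follows [BJK+25].

### 2.1. Relation Algebras and Representations

A *representation* $\mathfrak B$ of a finite relation algebra $\mathbf A$ assigns to each element $a$ a binary relation $a^{\mathfrak B}$ on a set $B$. The assignment is injective and respects union, complement relative to $1^{\mathfrak B}$, converse, identity, and composition.

The relation $1^{\mathfrak B}$ is an equivalence relation, whose classes we call *components*. Each pair within a component lies in exactly one atom. The representation is *square* if it has one component. An algebra with a square representation is *integral* if and only if $\mathrm{Id}$ is an atom.

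We call $\mathfrak B$ *finitely bounded* if, for some $k$, a finite structure embeds into $\mathfrak B$ whenever all its substructures with at most $k$ elements do.

### 2.2. Networks

A *network* is a map $f$ from the ordered pairs of a finite set of variables to $\mathbf A$. A *solution* in $\mathfrak B$ is a map $h$ from the variables to $B$ with $(h(x),h(y))\in f(x,y)^{\mathfrak B}$ for all $x,y$. The network is *satisfiable* if it has a solution in some representation.

A network is *atomic* if all its labels are atoms. It is *consistent* if, for all $x,y,z$,
$$f(x,x)\le\mathrm{Id},\qquad f(y,x)=f(x,y)^{\smile},\qquad f(x,y)\le f(x,z)\circ f(z,y).$$
A representation is *universal* if every satisfiable network has a solution in it. It is *fully universal* if every consistent atomic network has a solution in it.

### 2.3. Relation Algebras from Three-Variable Theories

Let $\Phi$ be a finite set of universal sentences, each with at most three variables, in a finite binary relational signature. Assume that $\Phi$ has exactly one model with one element, up to isomorphism.

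The *type* $\mathrm{tp}(u,v)$ of a pair in a model of $\Phi$ is the set of atomic formulas in two variables, including equality, that the pair satisfies. Let $\mathrm{Id}$ be the unique type of a pair $(u,u)$. The converse of $\mathrm{tp}(u,v)$ is $\mathrm{tp}(v,u)$. A triple of types is *allowed* if it has the form
$$\bigl(\mathrm{tp}(x,z),\ \mathrm{tp}(z,y),\ \mathrm{tp}(x,y)\bigr)$$
in some model.

Let $\mathbf A(\Phi)$ be the Boolean algebra of sets of types, with this identity and converse. Define $a\circ b$ as the set of third entries of allowed triples whose first two entries lie in $a$ and $b$, respectively. Since $\Phi$ is universal, $\mathbf A(\Phi)$ can be computed by inspecting the models with at most three elements.

Every sentence of $\Phi$ can be checked on triples. This gives two correspondences that we use without further comment.

- Each component of a representation of $\mathbf A(\Phi)$ is a model of $\Phi$, in which the type of a pair is the atom containing it.
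- Every finite model is a consistent atomic network. Conversely, a consistent atomic network becomes a finite model when variables joined by $\mathrm{Id}$ are identified.

An *extension problem* over a model $N$ consists of elements $x,y\in N$, possibly equal, a new element $z$, and a model $E$ on $\{x,y,z\}$ that agrees with $N$ on $\{x,y\}$. It is *solved* by a model on $N\cup\{z\}$ that has $N$ and $E$ as substructures.

The following is a version of the criterion in [BJK+25], which is attributed there to Comer [Com83].

**Lemma 2.1.** *Let $\mathcal C$ be a class of finite models of $\Phi$ that contains all models with at most three elements and is closed under isomorphisms, substructures, and disjoint unions. Suppose that every extension problem over a member of $\mathcal C$ is solved by a member of $\mathcal C$.*

*Then $\mathbf A(\Phi)$ is an integral relation algebra. It has a square representation whose finite submodels are, up to isomorphism, exactly the members of $\mathcal C$.*

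*Proof.* Build a chain of members of $\mathcal C$, alternating two kinds of steps. One kind adds a disjoint copy of a member of $\mathcal C$, and the other solves an extension problem. There are only countably many tasks, so we can arrange that each is eventually carried out. The union $B$ is a model of $\Phi$ whose finite substructures are the members of $\mathcal C$.

Put $a^{\mathfrak B}=\{(u,v)\in B^2\mid \mathrm{tp}(u,v)\in a\}$. All types occur in $B$, so this assignment is injective. It respects the Boolean operations, converse, and identity. The definition of allowed triples gives $a^{\mathfrak B}\circ b^{\mathfrak B}\subseteq(a\circ b)^{\mathfrak B}$.

For the reverse inclusion, let $(a_1,a_2,\mathrm{tp}(x,y))$ be an allowed triple. If $a_1$ or $a_2$ is $\mathrm{Id}$, then $x$ or $y$ is a witness. Otherwise the triple describes an extension problem, and a witness was added along the chain.

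Thus $\mathbf A(\Phi)$ embeds into the algebra of all binary relations on $B$, and so is a relation algebra. It is integral because $\mathrm{Id}$ is an atom. ∎

## 3. The Relation Algebras $\mathbf A_L$

Fix $L$ as in Theorem 1.4. We first describe a verifier for $L$ that runs on a grid, and then encode it in a three-variable theory.

### 3.1. Grid Automata

A *mark* consists of a letter from $\{0,1,\square\}$ and two Boolean flags, called *left* and *bottom*. Let $\Sigma$ be the set of marks.

An $m\times n$ *picture* assigns a mark $\sigma(i,j)$ and a bit $\beta(i,j)$ to each $(i,j)\in[m]\times[n]$. We require that $\sigma(i,j)$ is left exactly when $i=1$, and bottom exactly when $j=1$. We read two pieces of data from the bottom row.

- The *word* of the picture is the longest $\square$-free prefix of the letters of $\sigma(1,1),\dots,\sigma(m,1)$.
- The *counter* of the picture is $\sum_{i=1}^m\beta(i,1)2^{i-1}$.

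A *grid automaton* has a finite set $\Gamma$ of states, some of which are *accepting*, and maps
$$\delta\colon\Sigma\times\{0,1\}\times(\Gamma\cup\{\#\})^2\to\Gamma,\qquad o\colon\Gamma\to\{0,1\}.$$
Its *run* on a picture is given by $q(0,j)=q(i,0)=\#$ and
$$q(i,j)=\delta\bigl(\sigma(i,j),\beta(i,j),q(i-1,j),q(i,j-1)\bigr).$$
The picture is *accepted* if the *final state* $q(m,n)$ is accepting. The *successor* of the picture has the same marks and the bits $o(q(i,j))$.

**Lemma 3.1.** *One can compute a grid automaton with the following properties, for some function $s$ such that $s(w)\ge|w|+3$ and $s(w)$ is computable in unary in polynomial time.*

1. *Passing to the successor of an $m\times n$ picture increases the counter by $1$ modulo $2^m$.*
2. *Acceptance depends only on the marks and the counter.*
3. *Fix the marks of an $m\times n$ picture with word $w$. Some value of the counter leads to acceptance if and only if $m=n=s(w)$ and $w\in L$.*

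*Proof.* We may assume that the given machine has one tape and binary choices. We convert it into a deterministic machine $M_0$ with tape cells $1,2,\dots$. Initially the first track holds $w\square\square\cdots$, and the second track holds an arbitrary sequence of bits.

Without looking at the second track, $M_0$ marks off at least $|w|+3$ cells, and enough of them for the simulation. It then simulates as many steps as the time bound allows, idling if the simulated machine has halted. Each step uses a fixed number of full sweeps over the marked cells, and the $i$-th bit resolves the $i$-th choice. Finally $M_0$ halts on cell $1$.

The running time $t(w)\ge|w|+2$ of $M_0$ is polynomially bounded and independent of the second track. Moreover, $w\in L$ if and only if $M_0$ accepts for some second track. Put $s(w)=t(w)+1$.

Let $c_\tau(k)$ be the content of cell $k$ at time $\tau$, including the state of $M_0$ if the head is there. Use a fixed filler symbol for $k\le0$, and let the head disappear after halting. There is a finite function $\varphi$ with
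$$c_{\tau+1}(k)=\varphi\bigl(c_\tau(k-1),c_\tau(k),c_\tau(k+1)\bigr).$$
For $j\ge1$ put $e(i,j)=c_{j-1}(i-j+1)$. This is the filler when $i\le0$, and for $j\ge2$ we have
$$e(i,j)=\varphi\bigl(e(i-2,j-1),e(i-1,j-1),e(i,j-1)\bigr).$$

Along the bottom row, the automaton computes $e(i,1)$ from the marks and bits, treating all letters after the first $\square$ as $\square$. It also propagates a carry and outputs the digits of the incremented counter.

For $j\ge2$, the state at $(i,j)$ stores $e(i,j)$, $e(i,j-1)$, and $e(i-1,j-1)$. These values can be computed from the states to the left and below. The output in these rows is $0$.

Declare a state accepting if its entry $e(i,j)$ contains the accepting state of $M_0$. This happens exactly when $M_0$ accepts and $i=j=t(w)+1$. The entries $e(i,j)$ with $i\le m$ depend only on the first $m$ cells of the initial tape. The three properties follow. ∎

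### 3.2. The Theory

Fix the automaton of Lemma 3.1. We use the following binary relation symbols, where $\beta\in\{0,1\}$, $\sigma\in\Sigma$, and $q\in\Gamma$. The variable names suggest roles: $u,v,p$ are points, $c,d$ are registers, and $\ell$ is a layout. There are no sorts, so an element may play several roles.

| Symbols | Intended meaning |
|---|---|
| $H,V,D$ | horizontal, vertical, and diagonal step |
| $X_\beta(d,u)$ | register $d$ stores bit $\beta$ at $u$ |
| $Y_\sigma(\ell,u)$ | layout $\ell$ gives $u$ the mark $\sigma$ |
| $P,Q$ | two points share a register, or a layout |
| $T(c,d),\ U(c,\ell)$ | $c$ reads the register $d$, or the layout $\ell$ |
| $I_\beta(c,u),\ J_\sigma(c,u)$ | the bit and the mark that $c$ reads at $u$ |
| $S_q(c,u)$ | the run of $c$ has state $q$ at $u$ |
| $W_q(c,u),\ B_q(c,u)$ | that run has state $q$ to the left of $u$, or below $u$ |
| $K(c,u)$ | that run may start at $u$ |

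Omitting an index means taking the union over all indices. We abbreviate
$$G=P\cap Q,\qquad \mathrm{Live}=I\cap J.$$
Two elements form a *grid edge* if $H$, $V$, or $D$ holds between them in some direction. There are four kinds of directed *arcs*: pairs in $T$, pairs in $U$, pairs in $Y$, and pairs in $X\cup\mathrm{Live}$.

The theory $\Phi_L$ consists of four groups of axioms, all universally quantified.

**Pairs.**

- **(A1)** $P$ and $Q$ are reflexive, and all other relations are irreflexive.
- **(A2)** For any two elements, at most one of nine possibilities holds: they form a grid edge, or they form an arc of one of the four kinds in one of the two directions.
- **(A3)** $X_0$ and $X_1$ are disjoint, the $Y_\sigma$ are pairwise disjoint, and $S_q$ is empty for accepting $q$.

**Propagation.**

- **(B1)** $X(c,u)\wedge X(c,v)\to P(u,v)$.
- **(B2)** $Y(\ell,u)\wedge Y(\ell,v)\to Q(u,v)$.
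- **(B3)** $T(c,d)\wedge X_\beta(d,u)\to I_\beta(c,u)$.
- **(B4)** $U(c,\ell)\wedge Y_\sigma(\ell,u)\to J_\sigma(c,u)$.

**Geometry.**

- **(C1)** $Z(u,p)\wedge Z(v,p)\wedge G(u,v)\to u=v$, for $Z\in\{H,V,D\}$.
- **(C2)** $Z(u,v)\wedge Z'(v,p)\wedge G(u,p)\to D(u,p)$, for $\{Z,Z'\}=\{H,V\}$.
- **(C3)** $Z(u,v)\wedge Y_\sigma(\ell,u)\wedge Y_{\sigma'}(\ell,v)\to\bot$. This is required if $Z=H$ and exactly one of $\sigma,\sigma'$ is bottom, and if $Z=V$ and exactly one of them is left.

**Runs.**

- **(R1)** $S_q(c,u)\wedge H(u,v)\wedge\mathrm{Live}(c,v)\to W_q(c,v)$.
- **(R2)** $S_q(c,u)\wedge V(u,v)\wedge\mathrm{Live}(c,v)\to B_q(c,v)$.
- **(R3)** $\mathrm{Live}(c,u)\wedge H(u,v)\wedge\mathrm{Live}(c,v)\to K(c,u)$.
- **(R4)** $I_\beta(c,u)\wedge J_\sigma(c,u)\wedge\psi(c,u)\to S_\gamma(c,u)$, with $\psi$ and $\gamma$ as in the table below, for all $q,q'\in\Gamma$.
- **(R5)** $S_q(c,u)\to X_{o(q)}(c,u)$.

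| Flags of $\sigma$ | $\psi$ | $\gamma$ |
|---|---|---|
| left and bottom | $K$ | $\delta(\sigma,\beta,\#,\#)$ |
| bottom only | $W_q$ | $\delta(\sigma,\beta,q,\#)$ |
| left only | $B_{q'}$ | $\delta(\sigma,\beta,\#,q')$ |
| neither | $W_q\cap B_{q'}$ | $\delta(\sigma,\beta,q,q')$ |

Unions occur only in premises, so $\Phi_L$ can be written as a finite set of universal Horn sentences with at most three variables. It has exactly one model with one element. Its models are closed under disjoint unions, because the premises of each implication connect all its variables.

We put $\mathbf A_L=\mathbf A(\Phi_L)$.

### 3.3. Rectangles

Let $d,\ell$ be elements of a model of $\Phi_L$. Their *frame* is
$$F(d,\ell)=\{u\mid X(d,u)\text{ and }Y(\ell,u)\}.$$
By (A3), each point of the frame has a unique bit, given by $d$, and a unique mark, given by $\ell$. By (B1) and (B2), $G$ holds on all pairs from the frame. So by (C1), each point of the frame has at most one $H$-predecessor and at most one $V$-predecessor in the frame.

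**Definition 3.2.** An $m\times n$ *rectangle* in $F(d,\ell)$ is a map $g\colon[m]\times[n]\to F(d,\ell)$ such that:

- $H(g(i,j),g(i+1,j))$ and $V(g(i,j),g(i,j+1))$ hold whenever the indices are in range;
- $g(i,j)$ is left exactly when $i=1$, and bottom exactly when $j=1$.

The point $g(m,n)$ is its *corner*. The marks and bits of its points form a picture. The rectangle is *bad* if the word $w$ of this picture lies in $L$ and $m=n=s(w)$.

Badness does not depend on the bits.

**Lemma 3.3.** *Let $F$ be a frame and $p\in F$.*

1. *The point $p$ is the corner of at most one rectangle in $F$. Every rectangle is injective.*
2. *Suppose that $p$ is left or has an $H$-predecessor in $F$ that is a corner. Suppose also that $p$ is bottom or has a $V$-predecessor in $F$ that is a corner. Then $p$ is a corner.*

*Proof.* (1) Let $g$ have corner $p$. Then $m-1$ is the number of $H$-predecessor steps from $p$ to the first left point. Similarly, $n-1$ is the number of $V$-predecessor steps to the first bottom point. All values of $g$ are obtained from $p$ by taking predecessors, so $g$ is unique.

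The restriction of $g$ to $[i]\times[j]$ is a rectangle with corner $g(i,j)$. Hence $g(i,j)$ determines $(i,j)$.

(2) If $p$ is both left and bottom, it forms a $1\times1$ rectangle. If $p$ is bottom only, its $H$-predecessor is bottom by (C3). The rectangle of that predecessor then has height $1$, and we append $p$. The case that $p$ is left only is symmetric.

Now let $p$ be neither left nor bottom. Let $g_1$, of size $m_1\times n_1$, have the $H$-predecessor of $p$ as its corner. Let $g_2$, of size $m_2\times n_2$, have the $V$-predecessor as its corner. By (C3), $n_1\ge2$ and $m_2\ge2$.

By (C2), both $g_1(m_1,n_1-1)$ and $g_2(m_2-1,n_2)$ are $D$-predecessors of $p$. By (C1), they are equal. Part (1) now gives $(m_1,n_1-1)=(m_2-1,n_2)$, and shows that $g_1$ and $g_2$ agree on their common domain. Their union, with $p$ placed at $(m_2,n_1)$, is a rectangle. ∎

In particular, a bad rectangle has at least nine distinct points, and each of them lies on a grid edge.

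## 4. Representations

Let $\mathcal C$ be the class of finite models of $\Phi_L$ without a bad rectangle. We show that it describes exactly the satisfiable atomic networks.

### 4.1. Bad Rectangles Are Unsatisfiable

**Lemma 4.1.** *No component of a representation of $\mathbf A_L$ contains a bad rectangle.*

*Proof.* Suppose that $g$ is a bad $m\times m$ rectangle in $F(d,\ell)$. Since the frame is nonempty, (A2) gives $d\ne\ell$.

Extend the substructure on $\{d,\ell\}$ by a new element $c$ with the loops required by (A1), and with $T(c,d)$ and $U(c,\ell)$. Add $I_\beta(c,\ell)$ if $X_\beta(d,\ell)$ holds, and add $J_\sigma(c,d)$ if $Y_\sigma(\ell,d)$ holds.

This structure is a model. The additions take care of (B3) and (B4), and $c$ lies on no grid edge and in no pair from $X$, $Y$, $S$, or $\mathrm{Live}$. Its types therefore form an allowed triple. Hence the representation contains an element $c$ with $T(c,d)$ and $U(c,\ell)$.

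By (B3) and (B4), $c$ reads the bit and the mark of every point of $g$. Since $m\ge2$, (R3) gives $K(c,g(1,1))$. Let $q(i,j)$ be the run on the picture of $g$. Induction on $i+j$, using (R1), (R2), and (R4), gives
$$S_{q(i,j)}(c,g(i,j))\qquad\text{for all }i,j\in[m].$$
By (A3), the picture is not accepted. By (R5), $g$ is also a rectangle in $F(c,\ell)$, where it carries the successor picture. It is still bad.

Repeating the argument $2^m$ times shows that no value of the counter leads to acceptance. This contradicts Lemma 3.1. ∎

### 4.2. A Universal Representation

**Lemma 4.2.** *Every extension problem over a member of $\mathcal C$ is solved by a member of $\mathcal C$.*

*Proof.* Let $N\in\mathcal C$, and let $x,y,z,E$ be an extension problem. Call $x$ and $y$ the *parents*. Call a pair $\{z,r\}$ *free* if $r\in N\setminus\{x,y\}$. An instance of an axiom that does not lie inside $N$ or inside $E$ contains a free pair.

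Start with the union of $N$ and $E$, with no relations on free pairs. On free pairs, add every conclusion of (B1)–(B4) whose premises hold. These conclusions use only $P,Q,I,J$, which do not occur in the premises of (B1)–(B4). So these four axioms now hold.

Each added fact comes from a parent $p$, as follows.

| Condition on $p$ | Facts it may contribute on $\{z,r\}$ |
|---|---|
| $X(p,z)$ | $P(z,r),\ P(r,z),\ I_\beta(r,z)$ |
| $Y(p,z)$ | $Q(z,r),\ Q(r,z),\ J_\sigma(r,z)$ |
| $T(z,p)$ | $I_\beta(z,r)$ |
| $U(z,p)$ | $J_\sigma(z,r)$ |

By (A2), a parent satisfies at most one of the four conditions. Up to exchanging the parents, $G$ or $\mathrm{Live}$ can therefore hold on a free pair only in two situations:

- **(a)** $X(x,z)$ and $Y(y,z)$. Here $G(z,r)$, $G(r,z)$, and $\mathrm{Live}(r,z)$ are possible.
- **(b)** $T(z,x)$ and $U(z,y)$. Here only $\mathrm{Live}(z,r)$ is possible.

In both situations, $z$ lies on no grid edge.

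*Case 1: (b) does not hold.* We add nothing more. The axioms (A1)–(A3) hold, since the only possible arc on a free pair is $\mathrm{Live}(r,z)$. The premises of (R4) and (R5) fail on free pairs, which carry none of $K,W,B,S$.

Each of (C1)–(C3) and (R1)–(R3) has a premise on every pair of its variables. That premise is $G$, $\mathrm{Live}$, or one of $H,V,D,Y,S$. Suppose that an instance containing a free pair has true premises.

Then (a) holds, and the free pair is either the $G$-pair of (C1) or (C2), or a pair $\mathrm{Live}(r,z)$ in (R1)–(R3). In each of these instances, another premise puts $z$ on a grid edge, which is impossible. So the structure is a model.

Any bad rectangle would have to involve $z$. The relations $X,Y,H,V,D$ hold at $z$ only on the pairs to its parents. Thus $z$ cannot be the register or the layout of a frame with nine points.

Nor can $z$ be a point of a bad rectangle. It would need an incoming $X$-arc, an incoming $Y$-arc, and a grid edge, and by (A2) these occupy three different pairs. So the model belongs to $\mathcal C$.

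*Case 2: (b) holds.* Let $F=F(x,y)$. By (A1), neither parent lies in $F$. By (A2) and (R5), neither $\mathrm{Live}$ nor $S$ holds between $z$ and a parent. Hence $\mathrm{Live}(z,u)$ holds exactly for $u\in F$. At each such $u$, the element $z$ reads exactly the bit and the mark that $u$ has in $F$.

Close the structure under (R1)–(R5) with $c=z$. This adds facts only on the pairs $(z,u)$ with $u\in F$.

*Claim.* If $S_q(z,p)$ is added, then $p$ is the corner of a rectangle in $F$, and $q$ is the final state of the run on its picture.

We use induction on the order in which facts are added. If $p$ is left and bottom, the claim follows directly from (R4). Otherwise, the facts from $W$ or $B$ used in (R4) come from states added earlier at predecessors of $p$ in $F$. By induction these predecessors are corners, so $p$ is a corner by Lemma 3.3(2).

The rectangles of the predecessors are restrictions of the rectangle of $p$, by Lemma 3.3(1). Thus (R4) computes its final state. This proves the claim.

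By the claim and Lemma 3.3(1), each point receives at most one state. No such state is accepting, since otherwise Lemma 3.1(3) would give a bad rectangle in $N$. Hence (A3) holds. So do (A1) and (A2), since all arcs on free pairs leave $z$ and are of the same kind.

The new facts $X(z,u)$ can affect (B1) and (B3). The former holds because $P$ already holds on $F\times F$. The latter holds because no $T$-arc enters $z$.

The element $z$ lies on no grid edge and is the source of no $Y$-arc. It therefore occurs in no instance of (C1)–(C3) with true premises. In (R1)–(R3) it can occur only as $c$. These instances, and those of (R4) and (R5), hold by construction. So we have a model.

Finally, a bad rectangle could involve $z$ only by lying in a frame $F(z,\ell)$ with $\ell\in N$. Since $X(z,u)$ implies $X(x,u)$, it would also be a rectangle in $F(x,\ell)$, with the same marks. It would then be a bad rectangle in $N$, a contradiction. ∎

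**Proposition 4.3.** *The algebra $\mathbf A_L$ is an integral relation algebra and has a universal square representation $\mathfrak B$. A finite model of $\Phi_L$, viewed as a network, is satisfiable if and only if it belongs to $\mathcal C$.*

*Proof.* The class $\mathcal C$ is closed under isomorphisms and substructures. It is closed under disjoint unions because a rectangle is connected to its register and layout. It contains all models with at most three elements. By Lemmas 2.1 and 4.2, there is a square representation $\mathfrak B$ whose finite submodels are the members of $\mathcal C$.

The image of a solution of any network lies in one component of a representation. By Lemma 4.1, this image belongs to $\mathcal C$, so it embeds into $\mathfrak B$. Hence $\mathfrak B$ is universal. The last statement follows because a solution of a finite model, viewed as a network, is an embedding. ∎

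## 5. Complexity

### 5.1. Encoding Words as Networks

For a word $w$, put $m=s(w)$. Define a structure $N_w$ on $([m]\times[m])\cup\{d,\ell\}$ as follows.

- $H$, $V$, and $D$ are the steps by $(1,0)$, $(0,1)$, and $(1,1)$.
- $P$ and $Q$ hold on all pairs of grid points and on all loops.
- $X_0(d,u)$ holds for every grid point $u$.
- The layout $\ell$ gives each grid point the flags required in a picture. The bottom row has the letters $w\square\cdots\square$, and all other letters are $\square$.

No other facts hold. Inspection of the axioms shows that $N_w$ is a model, and hence a consistent atomic network.

**Lemma 5.1.** *The network $N_w$ is satisfiable if and only if $w\notin L$. All its proper subnetworks are satisfiable.*

*Proof.* The only nonempty frame is $F(d,\ell)$. Its rectangles are the inclusions of the sets $[i]\times[j]$.

If $i\le|w|$, the word $w'$ of such a rectangle has length $i<s(w')$, so the rectangle is not bad. If $i>|w|$, its word is $w$. Thus only the full grid can be bad, and it is bad exactly when $w\in L$. Deleting any element destroys this rectangle. Now apply Proposition 4.3. ∎

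### 5.2. An Algorithm for Basic Networks

**Lemma 5.2.** *Statement (4) of Theorem 1.4 holds.*

*Proof.* Given a basic network $f$, proceed as follows.

1. Form a structure on the variables by asserting the formulas in each atomic label. In particular, identify variables joined by $\mathrm{Id}$.
2. Apply the Horn sentences of $\Phi_L$ until nothing changes. Each application adds a fact, identifies two elements, or derives $\bot$. Reject if $\bot$ is derived. Otherwise, let $N$ be the resulting model and $\pi$ the map from the variables to $N$.
3. Reject if $\mathrm{tp}(\pi(x),\pi(y))\neq f(x,y)$ for some atomic label $f(x,y)$.
4. List the words $w$ of all $m\times n$ rectangles in $N$ that satisfy $m=n=s(w)$.

Step 2 makes polynomially many changes. By Lemma 3.3, there is at most one rectangle for each choice of $d$, $\ell$, and a corner, and it can be found by following predecessors. So the procedure runs in polynomial time.

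Suppose that it does not reject and that no listed word is in $L$. Then $N\in\mathcal C$, and composing $\pi$ with an embedding into $\mathfrak B$ gives a solution.

Conversely, let $h$ be a solution in a component of some representation. This component is a model of the Horn theory $\Phi_L$. By induction over Step 2, $\bot$ is never derived, and $h=h'\circ\pi$ for a homomorphism $h'$ from $N$ to the component. For every atomic label we obtain the inclusions of types
$$f(x,y)\subseteq\mathrm{tp}(\pi(x),\pi(y))\subseteq\mathrm{tp}(h(x),h(y))=f(x,y).$$
Hence Step 3 does not reject.

Composing a rectangle with $h'$ gives a rectangle with the same marks. By Lemma 4.1, no listed word is in $L$. ∎

### 5.3. Proofs of the Main Results

*Proof of Theorem 1.4.* The construction of $\mathbf A_L$ is effective, and Proposition 4.3 provides $\mathfrak B$. Statements (3) and (4) are Lemmas 5.1 and 5.2.

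For (1), if $L$ is empty, then $\mathcal C$ contains all finite models, so $\mathfrak B$ is fully universal. If $w\in L$, then $N_w$ is consistent, atomic, and unsatisfiable.

For (2), first let $L$ be finite. Choose $k\ge3$ with $k\ge s(w)^2+2$ for all $w\in L$. Consider a finite structure whose substructures with at most $k$ elements all embed into $\mathfrak B$. It describes a model of $\Phi_L$ without a bad rectangle, so it embeds into $\mathfrak B$.

Now let $L$ be infinite. The networks $N_w$ with $w\in L$ are arbitrarily large. They embed into no representation, whereas all their proper subnetworks embed into every universal representation. So no universal representation is finitely bounded. ∎

Statement (4) also shows that $\mathrm{BNSP}(\mathbf A_L)$ is always in coNP.

*Proof of Theorem 1.2.* Encode Boolean formulas as binary words, and put
$$L=\{w\in\mathrm{SAT}\mid M\text{ halts on the empty input within }|w|\text{ steps}\}.$$
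A nondeterministic machine for $L$, together with a polynomial time bound, can be computed from $M$. Let $\mathbf A=\mathbf A_L$.

If $M$ does not halt, then $L$ is empty. By Theorem 1.4, $\mathfrak B$ is fully universal and finitely bounded, and $\mathrm{BNSP}(\mathbf A)$ is in P. To solve $\mathrm{NSP}(\mathbf A)$ in NP, guess a consistent atomic refinement of the input.

If $M$ halts, then $L$ differs from SAT on only finitely many words. It is therefore infinite and NP-complete. All claims in this case follow from Theorem 1.4. ∎

*Proof of Theorem 1.3.* By Theorem 1.4(3) and (4), the following are polynomial-time Turing equivalent: the language $L$, the problem $\mathrm{BNSP}(\mathbf A_L)$, and its restriction to consistent atomic networks.

Ladner [Lad75] proved that for every decidable $L_0\notin\mathrm P$ there is $L_1\notin\mathrm P$ such that $L_1$ many-one reduces to $L_0$ in polynomial time, but $L_0$ does not Turing reduce to $L_1$ in polynomial time.

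If $\mathrm P\ne\mathrm{NP}$, start with SAT and iterate. This gives an infinite, strictly descending sequence of Turing degrees of languages in $\mathrm{NP}\setminus\mathrm P$, all strictly below SAT. The corresponding problems $\mathrm{BNSP}(\mathbf A_L)$ have the required properties. ∎

**Remark 5.3.** By the criterion in [BJK+25], a finite relation algebra has a fully universal representation if and only if its consistent atomic networks have the amalgamation property $\mathrm{AP}(3,2,n)$ for every $n$. Each of these conditions is decidable. Theorem 1.2 therefore shows that the existence of a fully universal representation is $\Pi^0_1$-complete.

It also shows that the least $n$ at which this property fails has no computable bound in terms of the number of atoms. For normal representations, the corresponding bound is linear [Bod18].

## 6. Open Problems

The algorithm of Section 5.2 relies on having a least way to complete a basic network. Arbitrary unions of atoms express disjunctions, and then a least completion need not exist.

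**Question 6.1.** Assuming $\mathrm P\ne\mathrm{NP}$, is there a finite relation algebra whose unrestricted network satisfaction problem is not in P and is neither NP-hard nor coNP-hard?

Our intermediate problems arise from networks that are consistent but unsatisfiable. They do not decide the next question.

**Question 6.2.** Is $\mathrm{NSP}(\mathbf A)$ in P or NP-complete whenever $\mathbf A$ has a fully universal representation?

**Question 6.3.** Do Theorems 1.2 and 1.3 hold for symmetric relation algebras?
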